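\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The sharp bound for the $(\kappa,a)$-generalized Fourier kernel]{The sharp uniform bound for the kernel of the $(\kappa,a)$-generalized Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $m\ge 3$, for every root system and every multiplicity $\kappa\ge 0$, the kernel of the $(\kappa,a)$-generalized Fourier transform is bounded by $1$ for all $0<a\le 1$. This bound was previously known only for $a=2/n$, $n\in\mathbb N$. We also obtain it on the line for $\kappa\ge 1/2$. Together with known results for $a>1$, this decides the conjecture of Gorbachev, Ivanov and Tikhonov in all dimensions $m\neq2$: it holds precisely for $a\in(0,1]\cup\{2\}$. In the plane we prove the bound for $a\le\min\{1,2\langle\kappa\rangle\}$, settle the case $\kappa\equiv0$, and show that the conjecture fails for some $a<1$. As applications we obtain the Hausdorff--Young inequality with constant $1$ and the exact $L^1\to L^\infty$ norm of the Laguerre semigroup in complex time.
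\end{abstract}

\maketitle

\section{Introduction}

Ben Sa\"id, Kobayashi and {\O}rsted \cite{bko} attached a unitary operator $\mathcal F_{\kappa,a}$ to each root system $R$ in $\mathbb R^m$, multiplicity function $\kappa\ge0$ and number $a>0$. The family contains the Fourier transform ($a=2$, $\kappa\equiv0$), the Dunkl transform ($a=2$) and the unitary inversion of the minimal representation of ${\rm O}(m+1,2)$ ($a=1$, $\kappa\equiv0$).

A basic question is whether its kernel $B_{\kappa,a}$, like $e^{-i\langle x,y\rangle}$, satisfies
\begin{equation}\label{one}
 |B_{\kappa,a}(x,y)|\le B_{\kappa,a}(0,y)=1,\qquad x,y\in\mathbb R^m .
\end{equation}
Put $\langle\kappa\rangle=\frac12\sum_{\alpha\in R}\kappa(\alpha)$. Gorbachev, Ivanov and Tikhonov \cite{git} conjectured \eqref{one} under the condition
\begin{equation}\label{conj}
 2\langle\kappa\rangle+m+a\ge3,
\end{equation}
which is automatic for $m\ge3$. The bound holds for $a=2$ by R\"osler's positivity theorem \cite{ros}. When $2\langle\kappa\rangle+m\ge2$, it is also known for $a=1$ \cite{bko} and more generally for $a=2/n$, $n\in\mathbb N$; see \cite{de1}, \cite[Theorem 9]{cdl} and \cite[Theorem 1.1]{gitt}. In the other direction, \cite[Theorem 1.2]{gitt} states that
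\begin{equation}\label{neg}
 \|B_{\kappa,a}\|_\infty>1\qquad\text{for } a\in(1,2)\cup(2,\infty),\quad m\ge1,\quad\kappa\ge0 .
\end{equation}

This leaves the range $0<a<1$, $2/a\notin\mathbb N$. There, to our knowledge, only estimates with unspecified constants are available. For $\kappa\equiv0$, De Bie, Lian and Maes \cite{dlm} obtained polynomial bounds for rational $a$ and even $m$, and boundedness for $m=2$, $a=2^\ell/n$. Taira and Tamori \cite[Theorem 1.4]{tt} proved boundedness for all $a\le1$, $m\ge2$ and $\kappa\ge0$. The case $m=2$, $\kappa\equiv0$ is also covered by Ford's dispersive estimate on flat cones \cite{ford}.

Throughout the paper we write
\[
 b=\frac2a,\qquad \lambda=\langle\kappa\rangle+\frac{m-2}{2},\qquad \nu=b\lambda .
\]
The spaces $L^p$ are taken with respect to
\[
{\rm d}\mu_{\kappa,a}(x)=c_{\kappa,a}|x|^{a-2}\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{\kappa(\alpha)}\dd x,
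\]
where $c_{\kappa,a}$ is chosen so that $e^{-|x|^a/a}$ has integral $1$. The Dunkl Laplacian is denoted by $\Delta_\kappa$.

\begin{definition}
Let $\nu>-1$. The Laguerre semigroup and the $(\kappa,a)$-generalized Fourier transform are the operators on $L^2$ given by
\[
 \mathcal I_{\kappa,a}(z)=\exp\Big[\frac za\big(|x|^{2-a}\Delta_\kappa-|x|^a\big)\Big]\quad(\re z\ge0),\qquad
 \mathcal F_{\kappa,a}=e^{\frac{i\pi}{2}(\nu+1)}\,\mathcal I_{\kappa,a}\Big(\frac{i\pi}{2}\Big).
\]
\end{definition}

Their kernels are built from one scalar series. For $\lambda\ge0$, $\re w\ge0$ and $\xi=\cos\theta$ with $0\le\theta\le\pi$, let
\begin{equation}\label{Phi}
 \Phi_\lambda(w,\xi)=\Gamma(\nu+1)\Big(\frac2w\Big)^{\nu}\sum_{k=0}^\infty\frac{\lambda+k}{\lambda}\,I_{\nu+bk}(w)\,C_k^{(\lambda)}(\xi).
\end{equation}
For $\lambda=0$, the factor $\frac{\lambda+k}{\lambda}C_k^{(\lambda)}(\xi)$ means $1$ if $k=0$ and $2\cos k\theta$ if $k\ge1$. The function $\Phi_\lambda$ is continuous, holomorphic in $\re w>0$, and equal to $1$ at $w=0$ \cite[Lemma 4.17]{bko}. For $r\ge0$ we put $K_\lambda(r,\xi)=\Phi_\lambda(-ir,\xi)$, that is,
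\begin{equation}\label{K}
 K_\lambda(r,\xi)=\Gamma(\nu+1)\Big(\frac2r\Big)^{\nu}\sum_{k=0}^\infty e^{-\frac{i\pi bk}{2}}\,\frac{\lambda+k}{\lambda}\,J_{\nu+bk}(r)\,C_k^{(\lambda)}(\xi).
\end{equation}
By \cite{ros}, Dunkl's intertwining operator is represented by probability measures $\rho_x$ supported in the convex hull of the orbit of $x$ under the reflection group. The following formulas are from \cite[Sections 4 and 5]{bko}; see also \cite[Section 4.1]{gitt}.

\begin{theorem}\label{thm:bko}
Let $\lambda\ge0$. For $x,y\neq0$ put $x'=x/|x|$, $y'=y/|y|$ and $r=\frac2a(|x||y|)^{a/2}$. With respect to $\mu_{\kappa,a}$, the kernel of $\mathcal F_{\kappa,a}$ is
\begin{equation}\label{B}
 B_{\kappa,a}(x,y)=\int K_\lambda(r,\langle\eta,y'\rangle)\dd\rho_{x'}(\eta).
\end{equation}
For $z\notin i\pi\mathbb Z$, the kernel of $\mathcal I_{\kappa,a}(z)$ is
\begin{equation}\label{Lam}
 \Lambda_{\kappa,a}(x,y;z)=\frac{e^{-\frac1a(|x|^a+|y|^a)\coth z}}{(\sinh z)^{\nu+1}}\int\Phi_\lambda\Big(\frac{r}{\sinh z},\langle\eta,y'\rangle\Big)\dd\rho_{x'}(\eta).
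\end{equation}
\end{theorem}

Our main result, Theorem \ref{thm:main}, is that \eqref{one} holds whenever $0<a\le1$ and $2\langle\kappa\rangle+m\ge2+a$. Consequently, for every root system and every $\kappa\ge0$ in dimension $m\ge3$,
\[
 \|B_{\kappa,a}\|_\infty=1\quad\Longleftrightarrow\quad 0<a\le1\ \text{ or }\ a=2 .
\]
The same equivalence holds for $m=1$ under \eqref{conj}, so the conjecture is decided in every dimension except $2$ (Theorem \ref{thm:class}). Dimension $2$ really is different: there \eqref{conj} is insufficient even for $a<1$. Table \ref{tab:results} lists the results.

\begin{table}[ht]
\centering
\caption{The supremum of $|B_{\kappa,a}|$}\label{tab:results}
\begin{tabular}{ccccc}
\toprule
$m$ & $\kappa$ & $a$ & Theorem & $\|B_{\kappa,a}\|_\infty$\\
\midrule
$\ge3$ & arbitrary & $(0,1]$ & \ref{thm:main} & $1$\\
$2$ & $2\langle\kappa\rangle\ge a$ & $(0,1]$ & \ref{thm:main} & $1$\\
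$1$ & $2\langle\kappa\rangle\ge1$ & $(0,1]$ & \ref{thm:line} & $1$\\
$2$ & $0$ & $2/a\notin\mathbb N$ & \ref{thm:plane} & $\ge\frac a2\lceil\frac2a\rceil>1$\\
$2$ & $2\langle\kappa\rangle=1-a$, $R=\{\pm e_1\}$ & just below $1$ & \ref{thm:counter} & $>1$\\
\bottomrule
\end{tabular}
\end{table}

For $a=2/n$ the bound holds because $K_\lambda(\cdot,\xi)$ is the Fourier transform of a probability measure \cite[Section 4.2]{gitt}. This property fails for every other $a$ (Remark \ref{rem:pd}), and we combine three arguments instead. A Volterra equation shows that positivity still controls the directions in which the inequality is nearly an equality. For small $r$, the series is dominated term by term by Neumann's expansion of the constant $1$. In the remaining region we integrate along a level curve of the Gegenbauer generating function, where every contribution can be bounded explicitly.

These three arguments occupy Sections \ref{sec:zero}, \ref{sec:small} and \ref{sec:level}. Section \ref{sec:low} treats dimensions $1$ and $2$, and Section \ref{sec:app} contains the applications.

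\section{The motivating case $\lambda=0$}\label{sec:zero}

The function $K_0$ is the kernel for $m=2$, $\kappa\equiv0$. We first show how it governs the other $K_\lambda$. In Sections \ref{sec:zero}--\ref{sec:level} we regard $\lambda\ge0$ as a free parameter.

Set $c_0(t)=1$ and $c_k(t)=(t+2k)(t+1)_{k-1}/k!$ for $k\ge1$. These numbers are nondecreasing in $t\ge0$ and grow polynomially in $k$. Since $|C_k^{(\lambda)}(\xi)|\le(2\lambda)_k/k!$ by \cite[Theorem 7.33.1]{sz}, we have
\begin{equation}\label{ck}
 \Big|\frac{\lambda+k}{\lambda}C_k^{(\lambda)}(\xi)\Big|\le c_k(2\lambda).
\end{equation}

The next lemma uses the Laplace transform method of Constales, De Bie and Lian \cite{cdl}, who exploited the resulting convolution structure for $a=2/n$; see also \cite{dd}.

\begin{lemma}\label{lem:conv}
Let $b,\lambda,\lambda'>0$, $\nu=b\lambda$ and $\nu'=b\lambda'$. Omitting the fixed variable $\xi$, we have
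\begin{align}
 K_{\lambda+\lambda'}(r)&=\frac{\Gamma(\nu+\nu')}{\Gamma(\nu)\Gamma(\nu')}\int_0^1K_\lambda(\tau r)K_{\lambda'}((1-\tau)r)\,\tau^{\nu-1}(1-\tau)^{\nu'-1}\dd\tau,\label{beta}\\
 K_\lambda(r)&=\nu\int_0^1K_\lambda(\tau r)K_0((1-\tau)r)\,\tau^{\nu-1}\dd\tau .\label{volt}
\end{align}
\end{lemma}

\begin{proof}
For $s=\cosh\sigma$ with $\sigma>0$, put $P(s)=2^{1-b}(\cosh b\sigma-\xi)$. The Laplace transforms of $I_\mu(w)$ and, for $\mu>0$, of $I_\mu(w)/w$ are $e^{-\mu\sigma}/\sinh\sigma$ and $e^{-\mu\sigma}/\mu$. By \eqref{ck} and the positivity of $I_\mu$, we may transform \eqref{Phi} term by term. This gives
\begin{align*}
 \mathcal L[w^{\nu-1}\Phi_\lambda](s)&=2^\nu\Gamma(\nu)\sum_{k\ge0}C_k^{(\lambda)}(\xi)e^{-b(\lambda+k)\sigma}=\Gamma(\nu)P(s)^{-\lambda},\\
 \mathcal L[\Phi_0](s)&=\frac{\sinh b\sigma}{\sinh\sigma\,(\cosh b\sigma-\xi)}=\frac{P'(s)}{bP(s)} .
\end{align*}
Apply the convolution theorem to
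\[
 P^{-\lambda-\lambda'}=P^{-\lambda}P^{-\lambda'}\qquad\text{and}\qquad -(P^{-\lambda})'=\nu P^{-\lambda}\frac{P'}{bP}.
\]
We obtain the two identities with $\Phi$ in place of $K$, for $w>0$. They extend to $\re w>0$ by analyticity and to $w=-ir$ by continuity.
\end{proof}

The kernel $K_0$ is a finite sum of plane waves plus a diffracted wave. This decomposition goes back to Sommerfeld's theory of diffraction; see \cite{ford} for flat cones. We include the short proof because we need the sign of the density.

\begin{lemma}\label{lem:plane}
Let $b>0$ and $\xi=\cos\theta\ne\cos b\pi$. Then
\begin{equation}\label{plane}
 K_0(r,\xi)=\frac1b\sum_{\substack{j\in\mathbb Z\\ |\theta+2\pi j|<b\pi}}e^{-ir\cos\frac{\theta+2\pi j}{b}}+\int_0^\infty e^{ir\cosh\sigma}D(\sigma)\dd\sigma,
\end{equation}
where
\[
 D(\sigma)=\frac{\sin b\pi\,(\cos b\pi-\xi\cosh b\sigma)}{\pi\,(\cosh b\sigma-\cos(b\pi+\theta))(\cosh b\sigma-\cos(b\pi-\theta))}.
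\]
\end{lemma}

\begin{proof}
For $\re w>0$, Schl\"afli's formula \cite[(10.32.4)]{olb} reads
\[
 I_\mu(w)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{w\cos\phi}\cos\mu\phi\dd\phi-\frac{\sin\mu\pi}{\pi}\int_0^\infty e^{-w\cosh\sigma-\mu\sigma}\dd\sigma .
\]
Insert it in $\sum_{k\in\mathbb Z}q^{|k|}e^{ik\theta}I_{b|k|}(w)$, which tends to $\Phi_0(w,\xi)$ as $q\uparrow1$. Note that $b\pi\pm\theta\notin2\pi\mathbb Z$. In the first integral we find the Poisson kernel at the angle $\theta-b\phi$, and its limit produces the finite sum. In the second integral, the factor multiplying $e^{-w\cosh\sigma}$ converges boundedly to
\[
 -\frac1\pi\sum_\pm\sum_{k\ge1}e^{-bk\sigma}\sin k(b\pi\pm\theta)
 =-\frac1{2\pi}\sum_\pm\frac{\sin(b\pi\pm\theta)}{\cosh b\sigma-\cos(b\pi\pm\theta)}=D(\sigma).
\]
Since $D$ is integrable, we may let $w\to-ir$.
\end{proof}

\begin{theorem}\label{thm:pos}
Suppose that $b\in\mathbb N$, or that $2<b<3$ and $\xi\le\min\{0,\cos b\pi\}$. Then $|K_\lambda(r,\xi)|\le1$ for all $\lambda\ge0$ and $r\ge0$.
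\end{theorem}

\begin{proof}
By continuity we may assume $\xi\neq\cos b\pi$. In both cases $D\ge0$, so \eqref{plane} gives $|K_0(r,\xi)|\le K_0(0,\xi)=1$. For $\lambda>0$ put
\[
 M(r)=\nu r^{-\nu}\int_0^r|K_\lambda(s,\xi)|s^{\nu-1}\dd s .
\]
Then $|K_\lambda|\le M$ by \eqref{volt}. Hence $M'=\frac\nu r(|K_\lambda|-M)\le0$, and $M\le M(0+)=1$.
\end{proof}

\begin{remark}
The case $b\in\mathbb N$ is the known result for $a=2/n$. The second case covers the directions near $\xi=-1$ when $b$ is close to $2$. No lossy estimate can work there, since $K_\lambda(r,-1)\equiv1$ for $b=2$.
\end{remark}

\begin{remark}\label{rem:pd}
Let $b\notin\mathbb N$ and $2n<b<2n+2$. By \eqref{K}, as $r\downarrow0$ the function $\re K_\lambda(r,\xi)$ is an even polynomial of degree $2n$ plus $c\,\xi\cos(\pi b/2)r^b+o(r^b)$, with $c>0$. For the cosine transform of a probability measure, such a remainder has the sign $(-1)^{n+1}$, as does the Taylor remainder of the cosine. So for one of the two signs of $\xi$, the function $K_\lambda(\cdot,\xi)$ is not the Fourier transform of a probability measure.
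\end{remark}

\section{Bounds for the kernel near the origin}\label{sec:small}

Let $j_\mu$ and $j'_\mu$ be the first positive zeros of $J_\mu$ and $J'_\mu$. We use the following facts from \cite[\S\S15.3, 15.31, 15.6]{wat}. The zero $j_\mu$ increases with $\mu$, with $j_0=2.40\ldots$ and $j_1=3.83\ldots$. For $\mu>0$ we have $\sqrt{\mu(\mu+2)}<j'_\mu<j_\mu$, and $|J_\mu|$ attains its maximum at $j'_\mu$. We also use Landau's theorem \cite{lan} that $\max_{r\ge0}|J_\mu(r)|$ decreases as $\mu\ge0$ increases.

\begin{theorem}\label{thm:small}
Let $b\ge2$, $\lambda\ge0$ and $0<r\le\min\{j_\nu,\sqrt{(\nu+2)(\nu+4)}\}$. Then
\begin{equation}\label{small}
 \Gamma(\nu+1)\Big(\frac2r\Big)^\nu\sum_{k=0}^\infty c_k(2\lambda)\,|J_{\nu+bk}(r)|\le1 .
\end{equation}
In particular, $|K_\lambda(r,\xi)|\le1$ for all $\xi$ if $\nu\ge1$ and $0\le r\le3.8$.
\end{theorem}

\begin{proof}
Let $\tilde\mu\ge\mu>0$. Bessel's equation gives
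\[
 \big(r(J_\mu J'_{\tilde\mu}-J'_\mu J_{\tilde\mu})\big)'=(\tilde\mu^2-\mu^2)\frac{J_\mu J_{\tilde\mu}}{r},
\]
so the positive ratio $J_{\tilde\mu}/J_\mu$ is nondecreasing on $(0,j_\mu)$. At $j'_\mu$ this ratio is at most $1$, by Landau's theorem. Thus $0<J_{\tilde\mu}\le J_\mu$ on $(0,j'_\mu]$.

For $r$ as in the statement and $k\ge1$, we conclude that $|J_{\nu+bk}(r)|\le J_{\nu+2k}(r)$. The same holds for $k=0$ because $r\le j_\nu$. Moreover $c_k(2\lambda)\le c_k(\nu)$, since $2\lambda\le\nu$. Hence \eqref{small} follows from Neumann's expansion \cite[\S5.2]{wat}
\[
 1=\Gamma(\nu+1)\Big(\frac2r\Big)^\nu\sum_{k=0}^\infty c_k(\nu)J_{\nu+2k}(r).
\]
The last assertion follows from \eqref{K} and \eqref{ck}, because $j_1$ and $\sqrt{15}$ both exceed $3.8$.
\end{proof}

\section{Level curves and kernel estimates}\label{sec:level}

In the three lemmas of this section, $b>2$ is not an integer and $N=\lceil b\rceil\ge3$. Thus $\pi<N\pi/b<2\pi$. We write $h_+=\max\{h,0\}$.

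Fix $r>0$, $\xi\in[-1,1]$ and a level $\delta>0$, to be chosen later. Put
\[
 X=\frac r2(2\delta)^{1/b},\qquad t_\pm=\frac{1\pm\xi}{\delta},\qquad S(t)=2\big(1-t^{-1/b}\big)_+ ,\quad S(0)=0 .
\]
Let $t_j=t_+$ for odd $j$ and $t_j=t_-$ for even $j$. For $0<\psi<\pi$, define $u\in(0,\pi)$ and $v>0$ by
\[
 \cos(u+iv)=\xi+\delta e^{-i\psi},
\]
and let $u_j\in((j-1)\pi,j\pi)$ satisfy $\cos u_j=\cos u$. Finally put
\[
 h_j(\psi)=r\sin\frac{u_j}{b}\sinh\frac vb,\qquad
 A=\frac1b\sum_{j=1}^N\int_0^\pi e^{h_j(\psi)}\dd\psi,\qquad
 Q=2+\sum_{j=1}^{N-1}S(t_j)+A .
\]
None of these quantities depends on $\lambda$.

Summing a Neumann series under a loop integral is a standard device, used for these kernels in \cite{ford} and \cite{aoy}. What matters below is the choice of the path.

\begin{lemma}\label{lem:contour}
If $X\ge1.9$ and $Q\le2\pi X$, then $|K_\lambda(r,\xi)|\le1$ whenever $1\le\nu\le2$.
\end{lemma}

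\begin{proof}
(1) For $\mu>0$, the Schl\"afli--Sommerfeld integral \cite[\S6.2]{wat} can be written as
\[
 e^{i\mu\pi/2}J_\mu(r)=\frac1{2\pi}\int e^{ir\cos z+i\mu z}\dd z,
\]
along a path from $-\frac\pi2+i\infty$ to $\frac{3\pi}2+i\infty$. For $z=\phi+i\eta$ we have
\begin{equation}\label{mod}
 |e^{ir\cos z}|=e^{r\sin\phi\sinh\eta},\qquad |e^{i\mu z}|=e^{-\mu\eta}.
\end{equation}
So the two ends may be moved to the lines $\re z=0$ and $\re z=N\pi/b$, and we keep the path in $\im z\ge1$. For $\im\zeta>0$ let
\[
 g(\zeta)=\sum_{k\ge0}C_k^{(\lambda)}(\xi)e^{i(\lambda+k)\zeta}=e^{i\lambda\zeta}\big(1-2\xi e^{i\zeta}+e^{2i\zeta}\big)^{-\lambda}.
\]
Take $\mu=b(\lambda+k)$ and $\zeta=bz$, and sum the complex conjugate of \eqref{K} under the integral. The convergence is absolute by \eqref{ck}, and we get
\begin{equation}\label{loop}
 e^{i\nu\pi/2}\,\overline{K_\lambda(r,\xi)}=\frac{\Gamma(\nu)}{2\pi i}\Big(\frac2r\Big)^\nu\int e^{ir\cos(\zeta/b)}g'(\zeta)\dd\zeta .
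\end{equation}
The function $g$ continues analytically across every real point where $\cos\zeta\ne\xi$. In terms of $T=\cos\zeta$,
\begin{equation}\label{dg}
 |g'(\zeta)\dd\zeta|=\lambda2^{-\lambda}|T-\xi|^{-\lambda-1}|{\rm d}T| .
\end{equation}

(2) By Cauchy's theorem, we may integrate in \eqref{loop} over the boundary of
\[
 \{\zeta:\ 0\le\re\zeta\le N\pi,\ \im\zeta\ge0,\ |\cos\zeta-\xi|\ge\delta\}.
\]
The cosine maps each half-strip $(j-1)\pi\le\re\zeta\le j\pi$, $\im\zeta\ge0$ homeomorphically onto a closed half-plane, the lower one for odd $j$ and the upper one for even $j$. The boundary therefore consists of the following pieces.
\begin{itemize}
\item[(i)] Two unbounded pieces, contained in the lines $\re\zeta=0$, $\re\zeta=N\pi$ and the real axis. Each is mapped bijectively onto $[\xi+\delta,\infty)$ or $(-\infty,\xi-\delta]$.
\item[(ii)] For each $1\le j\le N-1$ with $t_j>1$, a real segment centred at $j\pi$. It covers twice the interval between $\xi+(-1)^j\delta$ and $(-1)^j$, on which $|T-\xi|$ runs from $\delta$ to $\delta t_j$.
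\item[(iii)] The $N$ arcs $\psi\mapsto u_j+iv$, each mapped onto a half of the circle $|T-\xi|=\delta$.
\end{itemize}
By \eqref{mod}, the exponential in \eqref{loop} has modulus at most $1$ on (i) and (ii), and modulus $e^{h_j}$ on the $j$th arc. Integrating \eqref{dg} and using $(2/r)^\nu(2\delta)^{-\lambda}=X^{-\nu}$, we obtain
\[
 |K_\lambda(r,\xi)|\le\frac{\Gamma(\nu)}{2\pi X^\nu}\Big(2+2\sum_{\substack{1\le j\le N-1\\ t_j>1}}\big(1-t_j^{-\lambda}\big)+\nu A\Big).
\]

(3) For $\nu\ge1$ and $t>1$, Bernoulli's inequality gives $2(1-t^{-\lambda})\le\nu S(t)$. So the expression in the large parentheses is at most $2+\nu(Q-2)$, and
\[
 |K_\lambda(r,\xi)|\le\frac{2\Gamma(\nu)+(2\pi X-2)\Gamma(\nu+1)}{2\pi X^\nu}.
\]
The right-hand side is convex in $\nu$, because $\Gamma$ is log-convex. It equals $1$ at $\nu=1$. At $\nu=2$ it equals $(2\pi X-1)/(\pi X^2)$, which is less than $1$ for $X\ge1.9$.
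\end{proof}

To estimate $A$ we need two auxiliary functions. The first is
\[
 E(t)=\frac1\pi\int_0^\pi|t+e^{i\psi}|\dd\psi-t,\qquad t\ge0 .
\]
It is convex, and $0\le E\le E(0)=1$. For $t\ge1$, Parseval's identity for $(1+e^{i\psi}/t)^{1/2}$ gives
\begin{equation}\label{E}
 tE(t)=\sum_{n\ge1}\binom{1/2}{n}^2t^{2-2n}\le E(1)=\frac4\pi-1<0.274 .
\end{equation}
The second is
\[
 \beta(s)=\frac{8\sin\pi s}{\pi s(s^2-4)}=\frac{8}{s(s+2)}\cdot\frac{\sin\pi(s-2)}{\pi(s-2)},\qquad s>2 .
\]
It decreases from $1$ to $0$ on $(2,3]$, and $|\beta|\le8/(15\pi)<0.17$ on $[3,\infty)$. We set
\[
 \omega_\pm=1.08\pm\beta(b),\qquad W=\omega_+E(t_+)+\omega_-E(t_-),\qquad H=\frac rb\sqrt{2\delta}.
\]
Note that $0<\omega_\pm<2.08$ and $\omega_++\omega_-=2.16$.

\begin{lemma}\label{lem:arcs}
If $H\le2$, then $A\le 4N/b+\frac54H^2W$.
\end{lemma}

\begin{proof}
Let $T=\cos(u+iv)=\xi+\delta e^{-i\psi}$. Then $|1\pm T|=\cosh v\pm\cos u$. Adding these identities and using $|1\pm T|\le1\pm\xi+\delta$ gives $\cosh v-1\le\delta$. Since $b>2$ and $\sinh$ is convex on $[0,\infty)$,
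\begin{equation}\label{sinh}
 \sinh^2\frac vb\le\frac4{b^2}\sinh^2\frac v2=\frac2{b^2}(\cosh v-1).
\end{equation}
In particular $h_j\le H\le2$.

Let $f(\phi)=\sin^2\phi$ for $|\phi|\le\pi$ and $f(\phi)=0$ otherwise. Then $\int f=\pi$, and $\int f(\phi)e^{-is\phi}\dd\phi=-\pi\beta(s)$ for $s>2$. The numbers $u_1,u_2,\ldots$ are the numbers $|u+2\pi l|$, $l\in\mathbb Z$. By Poisson summation,
\begin{equation}\label{poisson}
\begin{split}
 \sum_{j=1}^N\Big(\sin\frac{u_j}b\Big)_+^2=\sum_{l\in\mathbb Z}f\Big(\frac{u+2\pi l}{b}\Big)
 &=\frac b2\Big(1-\sum_{k\ge1}\beta(bk)\cos ku\Big)\\
 &\le\frac b2\big(1.08-\beta(b)\cos u\big).
\end{split}
\end{equation}
In the last step we used $\sum_{k\ge2}|\beta(bk)|\le\sum_{k\ge2}\frac1{\pi k(k^2-1)}=\frac1{4\pi}<0.08$.

Now $1.08-\beta(b)\cos u=\frac12\sum_\pm\omega_\pm(1\mp\cos u)$. Furthermore,
\[
 (\cosh v-1)(1\mp\cos u)=|1\pm T|-\re(1\pm T),
\]
and the mean of this function over $\psi\in(0,\pi)$ is $\delta E(t_\pm)$. Hence \eqref{sinh} and \eqref{poisson} yield
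\[
 \frac1{\pi b}\sum_{j=1}^N\int_0^\pi(h_j)_+^2\dd\psi\le\frac{r^2\delta}{2b^2}W=\frac{H^2W}{4}.
\]
The lemma now follows from the inequality $\pi e^h\le4+5h_+^2$, valid for $h\le2$. This inequality is clear for $h\le0$. On $[0,2]$, the function $(4+5h^2)e^{-h}$ has its local minima at $1-1/\sqrt5$ and at $2$, where it equals $3.18\ldots$ and $3.24\ldots$.
\end{proof}

It remains to choose the level.

\begin{lemma}\label{lem:choice}
Let $r\ge3.8$. If $b<3$, assume that $\xi>\min\{0,\cos b\pi\}$. Then the choice $\delta=\min\{1/2,\,2b^2/r^2\}$ gives $X\ge1.9$ and $Q\le2\pi X$.
\end{lemma}

\begin{proof}
We have $H\le2$. So Lemma \ref{lem:arcs} gives
\[
 Q\le\widetilde Q:=2+\sum_{j=1}^{N-1}S(t_j)+\frac{4N}b+\frac54H^2W .
\]
We distinguish the four cases in Table \ref{tab:cases}. The ranges of $\xi$ follow from the hypothesis. The bounds for $\omega_\pm$ follow from the properties of $\beta$ above and the values $\beta(7/3)=0.654\ldots$ and $\beta(8/3)=0.265\ldots$. The last column is used in step (2). In cases I--III we have $N=3$. In case IV we have $N<b+1$ and $N/b<4/3$.

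\begin{table}[ht]
\centering
\caption{The four cases}\label{tab:cases}
\begin{tabular}{cccccc}
\toprule
case & $b$ & $\xi$ & bound & $\omega_*$ & $W_*$\\
\midrule
I & $(2,7/3]$ & $[0,1]$ & $\omega_-\le\omega_*$ & $0.43$ & $0.55$\\
II & $(7/3,8/3]$ & $[-1/2,1]$ & $\omega_-\le\omega_*$ & $0.82$ & $0.92$\\
III & $(8/3,3)$ & $[-1,1]$ & $\omega_\pm\le\omega_*$ & $1.35$ & $1.41$\\
IV & $(3,\infty)$ & $[-1,1]$ & $\omega_\pm\le\omega_*$ & $1.25$ & $1.32$\\
\bottomrule
\end{tabular}
\end{table}

(1) Suppose $r\ge2b$. Then $H=2$ and $X\ge\frac r2(2\delta)^{1/2}=b$. It suffices to show that $\widetilde Q\le2\pi b$.

Put $G_\pm=S(t_\pm)+5\omega_\pm E(t_\pm)$. If $t_\pm\le1$, then $G_\pm\le5\omega_\pm$. If $t_\pm\ge1$, then \eqref{E} gives
\[
 G_\pm\le2\big(1-t_\pm^{-1/2}\big)+1.37\,\omega_\pm/t_\pm ,
\]
and the right-hand side is convex in $1/t_\pm$. Evaluating it at $1/t_\pm=0,\frac12,1$, we find
\[
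 G_\pm\le\max\{2,5\omega_\pm\}\ \text{ always},\qquad G_\pm\le2.85\ \text{ if }t_\pm\ge1,\qquad G_\pm\le2.02\ \text{ if }t_\pm\ge2 .
\]
If $\xi\ge0$, then $t_+\ge2$ and $G_-\le5\omega_*$. If $\xi<0$, then $t_-\ge2$ and $G_+\le5\omega_*$; in case II the last inequality holds because $t_+\ge1$. Thus $G_++G_-\le2.02+5\omega_*$ in all cases. The other $N-3$ terms $S(t_j)$ are at most $2$, so
\[
 \widetilde Q\le2N-1.98+\frac{4N}b+5\omega_* .
\]
In the four cases this is at most
\[
 12.17,\qquad13.27,\qquad15.27,\qquad2b+11.61,
\]
whereas $2\pi b$ exceeds $12.56$, $14.66$, $16.75$ and $2b+12.84$ respectively.

(2) Suppose $3.8\le r\le2b$. Then $\delta=1/2$, $H=r/b$ and $X=r/2\ge1.9$. On this interval $\widetilde Q-\pi r$ is a convex function of $r$, and it is negative at $r=2b$ by step (1). So we need only consider $r=3.8$.

The quantity $W$ is convex in $\xi$, so we bound it at the endpoints of the ranges in Table \ref{tab:cases}. By \eqref{E}, we have $W<0.3$ at $\xi=0$ and $W<0.6$ at $\xi=-1/2$. At $\xi=\pm1$,
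\[
 W=\omega_\mp+(2.16-\omega_\mp)E(4)\le0.9315\,\omega_\mp+0.148 .
\]
Hence $W\le W_*$ in each case.

Next, $S(t)\le\frac2b(\log t)_+$. Since $t_++t_-=4$, this gives $S(t_+)+S(t_-)\le\frac2b\log4$. Among $1,\ldots,N-1$ there are at most $\lfloor N/2\rfloor$ integers of each parity. Therefore
\[
 \widetilde Q\le2+\frac{2\lfloor N/2\rfloor\log4+4N}{b}+\frac{18.05\,W_*}{b^2}.
\]
In the four cases this is at most
\[
 11.87,\qquad11.39,\qquad11.12,\qquad11.83 .
\]
All four numbers are smaller than $3.8\pi=11.93\ldots$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $0<a\le1$ and $\lambda\ge a/2$. Then
\begin{equation}\label{scalar}
 |K_\lambda(r,\xi)|\le1,\qquad r\ge0,\quad-1\le\xi\le1 .
\end{equation}
Consequently, for every root system in $\mathbb R^m$ and every multiplicity $\kappa\ge0$ with $2\langle\kappa\rangle+m\ge2+a$,
\[
 |B_{\kappa,a}(x,y)|\le1,\qquad x,y\in\mathbb R^m .
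\]
In particular, this holds for all $\kappa\ge0$ when $m\ge3$.
\end{theorem}

\begin{proof}
The hypotheses say that $b\ge2$ and $\nu\ge1$. First let $1\le\nu\le2$. For $r\le3.8$, apply Theorem \ref{thm:small}. For $r\ge3.8$, either Theorem \ref{thm:pos} applies, or Lemmas \ref{lem:choice} and \ref{lem:contour} do. This proves \eqref{scalar} for $1\le\nu\le2$.

The integral in \eqref{beta} is an average with respect to a probability measure. So the set of $\nu>0$ for which \eqref{scalar} holds is closed under addition. It contains $[1,2]$, and hence $[1,\infty)$. The bound for $B_{\kappa,a}$ follows from \eqref{B}.
\end{proof}

\section{Kernels in dimensions $1$ and $2$}\label{sec:low}

We first remove the assumption $2/a\in\mathbb N$ from the one-dimensional part of \cite[Theorem 1.1]{gitt}.

\begin{theorem}\label{thm:line}
If $m=1$, $0<a\le1$ and $\langle\kappa\rangle\ge1/2$, then \eqref{one} holds.
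\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume $0\le\nu<1$. Let $r=\frac2a|xy|^{a/2}$ and $F(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$. By \cite[(5.18)]{bko},
\[
 B_{\kappa,a}(x,y)=F(r)+\operatorname{sgn}(xy)\,e^{-i\pi/a}\,\Gamma(\nu+1)(2/r)^\nu J_{\nu+b}(r).
\]
For $r\le r_0:=\min\{j_\nu,\nu+2\}$ the claim follows from \eqref{small}.

Let $r\ge r_0$. Then $r\ge2$, so by Landau's theorem the second term has modulus at most $\max|J_2|<0.49$. It suffices to show that $|F(r)|<0.41$. If $\nu+2\le r\le j_\nu$, the product formula for $F$ gives
\[
 0\le F(r)\le e^{-r^2/(4\nu+4)}\le e^{-1}.
\]
Now let $r\ge j_\nu$. Since $F''+\frac{2\nu+1}{r}F'+F=0$, the function $F^2+F'^2$ is nonincreasing. Hence $|F(r)|$ is at most the modulus of $F$ at its first local minimum, where $F$ is negative. By Sonine's integral \cite[\S12.11]{wat}, every value of $F$ is an average of values of $J_0$. So $F\ge\min J_0>-0.41$.
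\end{proof}

Theorems \ref{thm:main} and \ref{thm:line}, together with R\"osler's bound for $a=2$ and \eqref{neg}, give the following answer to the conjecture.

\begin{theorem}\label{thm:class}
Let $m\neq2$, $\kappa\ge0$, $a>0$ and $2\langle\kappa\rangle+m+a\ge3$. Then \eqref{one} holds if and only if $a\le1$ or $a=2$.
\end{theorem}

In the plane with $\kappa\equiv0$, the answer is arithmetic instead.

\begin{theorem}\label{thm:plane}
Let $m=2$ and $a>0$. Then $\|B_{0,a}\|_\infty\ge\lceil b\rceil/b$. Thus \eqref{one} holds for $\kappa\equiv0$ if and only if $2/a\in\mathbb N$.
\end{theorem}

\begin{proof}
For $b\in\mathbb N$, use Theorem \ref{thm:pos}. Let $b\notin\mathbb N$. For $\theta=0$ and $\theta=\pi$, the terms of the sum in \eqref{plane} correspond respectively to the even and the odd integers in $(-b,b)$. One of these two sums has $\lceil b\rceil$ terms. By Dirichlet's approximation theorem, all its terms tend to $1$ along some sequence $r_n\to\infty$. The integral in \eqref{plane} tends to $0$ by the Riemann--Lebesgue lemma.
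\end{proof}

Near $a=1$, this obstruction reaches into the region \eqref{conj}.

\begin{theorem}\label{thm:counter}
Let $m=2$, $R=\{\pm e_1\}$ and $\langle\kappa\rangle=(1-a)/2$, so that \eqref{conj} holds. Then $\|B_{\kappa,a}\|_\infty>1$ for all $a<1$ sufficiently close to $1$.
\end{theorem}

\begin{proof}
Put $\epsilon=b-2\in(0,1)$, so that $\nu=\epsilon/2$. If $x$ and $y$ are positive multiples of $e_2$, then $\rho_{x'}$ is the point mass at $e_2$ and $B_{\kappa,a}(x,y)=K_\lambda(r,1)$. Suppose that $|K_\lambda(\cdot,1)|\le1$ for a sequence of values $\epsilon\to0$.

For $\xi=1$, formula \eqref{plane} becomes
\[
 K_0(r,1)=\frac{e^{-ir}+2e^{-ir\cos(2\pi/b)}}{b}-\int_0^\infty\frac{e^{ir\cosh\sigma}\sin\pi\epsilon}{\pi(\cosh b\sigma-\cos\pi\epsilon)}\dd\sigma .
\]
Setting $r=0$ shows that $\int|D|=3/b-1\le1/2$. Hence $|K_0(\cdot,1)|\le2$. Also $|D(\sigma)|\le(\cosh2\sigma-1)^{-1}$, so $\int|D|\cosh\sigma\dd\sigma$ is bounded and $K_0(\cdot,1)$ is Lipschitz uniformly in $\epsilon$.

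The function $|D|$ is decreasing and $|D(0)|\le1/\epsilon$. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{st}, the integral above is $O(\epsilon^{-1}r^{-1/2})$. Choose $r_\epsilon\in[\epsilon^{-3},\epsilon^{-3}+2\pi]$ with $r_\epsilon(1-\cos(2\pi/b))\in2\pi\mathbb Z$. Then $|K_0(r_\epsilon,1)|\to3/2$.

Now apply \eqref{volt} at $r=r_\epsilon$. The integrand is bounded by $2$, and the probability measure $\nu\tau^{\nu-1}{\rm d}\tau$ gives mass $\epsilon^{2\epsilon}\to1$ to $[0,\epsilon^4]$. On this interval $\tau r_\epsilon=O(\epsilon)$. There $K_\lambda(\tau r_\epsilon,1)\to1$ uniformly, by \eqref{K}, \eqref{ck} and $|J_\mu(s)|\le(s/2)^\mu/\Gamma(\mu+1)$. Moreover $K_0((1-\tau)r_\epsilon,1)=K_0(r_\epsilon,1)+O(\epsilon)$. It follows that $|K_\lambda(r_\epsilon,1)|\to3/2$, a contradiction.
\end{proof}

\begin{remark}
The only part of the region \eqref{conj} that we have not classified is $m=2$, $1-a\le2\langle\kappa\rangle<a<1$. Both behaviours occur there: \eqref{one} holds for $a=2/3$ and fails in Theorem \ref{thm:counter}. We do not claim that the threshold $a/2$ in Theorem \ref{thm:main} is optimal.
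\end{remark}

\section{The Laguerre semigroup and the Hausdorff--Young inequality}\label{sec:app}

The bound on the imaginary axis extends to complex time. For $a=1,2$, estimates of this kind were derived in \cite[Section 4]{bko} from closed formulas for the kernel.

\begin{theorem}\label{thm:semi}
Let $0<a\le1$ and $2\langle\kappa\rangle+m\ge2+a$. If $z\ne0$, $\re z\ge0$ and $|\im z|\le\pi/2$, then
\[
 |\Lambda_{\kappa,a}(x,y;z)|\le\frac1{|\sinh z|^{\nu+1}}\exp\Big(-\frac{|x|^a+|y|^a}{a}\re\tanh\frac z2\Big),
\]
and $\|\mathcal I_{\kappa,a}(z)\|_{L^1\to L^\infty}=|\sinh z|^{-\nu-1}$.
\end{theorem}

\begin{proof}
We have $|I_\mu(w)|\le I_\mu(|w|)$, and the right-hand side decreases in $\mu\ge0$ \cite[\S10.37]{olb}. By \eqref{ck} and Gegenbauer's expansion of the exponential \cite[(10.23.9)]{olb},
\[
 |\Phi_\lambda(w,\xi)|\le\Gamma(\nu+1)\Big(\frac2{|w|}\Big)^\nu\sum_{k\ge0}c_k(2\nu)I_{\nu+k}(|w|)=e^{|w|}.
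\]
Thus $e^{-w}\Phi_\lambda(w,\xi)$ has exponential type and is bounded by $1$ for $w\ge0$. It is also bounded by $1$ on the imaginary axis, by Theorem \ref{thm:main} and complex conjugation. The Phragm\'en--Lindel\"of principle in the two quadrants gives
\[
 |\Phi_\lambda(w,\xi)|\le e^{\re w},\qquad\re w\ge0 .
\]
For the values of $z$ considered, $\re(1/\sinh z)\ge0$. Insert the last bound in \eqref{Lam}, and use $r\le(|x|^a+|y|^a)/a$ and $\coth z-1/\sinh z=\tanh(z/2)$. This proves the pointwise estimate. The formula for the norm follows, since $\re\tanh(z/2)\ge0$, the kernel is continuous, and equality holds at $x=y=0$.
\end{proof}

For imaginary $z$, this identifies the best constant in the dispersive estimate of \cite{tt}. Finally, Riesz--Thorin interpolation between \eqref{one} and the unitarity of $\mathcal F_{\kappa,a}$ gives the inequality that motivated the conjecture.

\begin{theorem}[Hausdorff--Young inequality]
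Let $0<a\le1$. Suppose that $2\langle\kappa\rangle+m\ge2+a$, or that $m=1$ and $\langle\kappa\rangle\ge1/2$. Then for $1\le p\le2$ and $1/p+1/p'=1$,
\[
 \|\mathcal F_{\kappa,a}f\|_{L^{p'}}\le\|f\|_{L^p},\qquad f\in L^p .
\]
\end{theorem}

\begin{remark}
Under the same assumptions, the generalized translation defined in \cite{git,gitt} by $\mathcal F_{\kappa,a}(\tau_yf)=B_{\kappa,a}(y,\cdot)\,\mathcal F_{\kappa,a}f$ has norm $1$ on $L^2$ for every $y\in\mathbb R^m$.
\end{remark}

\end{document}
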